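\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ec}{ec}

\begin{document}
\title{Characterization of matrices with bounded Graver bases\\ by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bria\'nski, Kouteck\'y, Kr\'al', Pek\'arkov\'a and Schr\"oder proved that
three properties of a rational matrix are equivalent:
its circuits have bounded $\ell_1$-norm,
the elements of its Graver basis have bounded $\ell_1$-norm, and
it is row-equivalent to a matrix with bounded dual tree-depth and bounded entry complexity.
Their proof uses a matroid decomposition algorithm to select a basis of the column space
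and then diagonalizes the matrix on this basis.

We give a short self-contained proof by showing that the basis does not need to be selected.
If every circuit has at most $k\ge 2$ non-zero entries,
then diagonalizing on \emph{any} basis yields dual tree-depth at most $1+\binom{k-1}{2}$.
The argument is an induction with at most one pivot in each step, and it uses no matroid theory.
It follows that Gaussian elimination alone is a sufficient preconditioner
for all four parameterizations of integer programming that these authors showed to be tractable.
\end{abstract}

\section{Introduction}

Integer programming is NP-hard in general,
but it can be solved efficiently when the constraint matrix has small entries and a recursive block structure.
Such structure is measured by the primal tree-depth $\td_P(A)$ and the dual tree-depth $\td_D(A)$ of the matrix $A$.
Kouteck\'y, Levin and Onn~\cite{KLO} showed that either of these parameters, together with the size of the entries,
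makes the problem fixed parameter tractable.
Their algorithms rely on bounds on the norms of the elements of the Graver basis of $A$.

Row operations preserve the Graver basis but may change the tree-depth drastically.
This leads to the search for preconditioners that recover a hidden block structure.
Chan, Cooper, Kouteck\'y, Kr\'al' and Pek\'arkov\'a~\cite{CCKKP}
expressed the least dual tree-depth attainable by row operations as a depth parameter of the column matroid.
Bria\'nski, Kouteck\'y, Kr\'al', Pek\'arkov\'a and Schr\"oder~\cite{BKKPS}
then proved that a small Graver basis, in the sense of the $\ell_1$-norm, always comes from such a hidden structure.
Their main result~\cite[Theorems 4, 5 and 13]{BKKPS} reads as follows.
Here $c_1(A)$ and $g_1(A)$ are the largest $\ell_1$-norms of a circuit and of an element of the Graver basis, and
$\ec(A)$ is the entry complexity; all definitions are given in Section~\ref{sec:prelim}.

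\begin{theorem}[Bria\'nski et al.~\cite{BKKPS}]
\label{thm:orig}
There is a function $f:\NN\to\NN$ such that every rational matrix $A$ with a non-trivial kernel satisfies
\[c_1(A)\le g_1(A)\le f(c_1(A)).\]
Moreover, a matrix $A'$ row-equivalent to $A$ with
$\td_D(A')\le c_1(A)^2$ and $\ec(A')\le 2\lceil\log_2(c_1(A)+1)\rceil$
exists and can be computed in polynomial time.
\end{theorem}

The proof in~\cite{BKKPS} rests on an algorithm of Kardo\v s, Kr\'al', Liebenau and Mach~\cite{KKLM},
which decomposes a matroid whose circuits have at most $k$ elements along a tree of depth at most $k^2$.
The labels of the edges of this tree form a basis.
The matrix is diagonalized on this basis, the tree is converted to a tree-depth decomposition of the result, and
the bound on $g_1(A)$ is then taken from~\cite{KLO}.
A related matroid decomposition, of depth at most $k(k+1)/2$, is due to DeVos, Kwon and Oum~\cite{DKO}.
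It can be obtained from a lemma of Seymour (see~\cite{DOO}), which says that
contracting a largest circuit of a connected matroid leaves only smaller circuits.
Both decompositions are built by choosing suitable elements to contract.

\subsection{Our contribution}

We prove Theorem~\ref{thm:orig} without constructing a matroid decomposition and without choosing a basis.

\subsubsection{Standard forms, circuits and Graver bases}

A \emph{standard form} of $A$ is a row-equivalent matrix in which the columns of some basis are unit vectors;
the reduced row echelon form is an example.

\begin{theorem}
\label{thm:main}
Let $A$ be a rational matrix, and set $c=c_1(A)$ and $d=1+\binom{c-1}{2}$.
Every standard form $A'$ of $A$ satisfies
\[\td_D(A')\le d\qquad\mbox{and}\qquad\ec(A')\le 2\lceil\log_2(c+1)\rceil.\]
Moreover, $c\le g_1(A)\le (2c\cdot c!)^{2^d-1}$.
\end{theorem}

Since $d\le c^2$ and Gaussian elimination runs in polynomial time~\cite{Edm},
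Theorem~\ref{thm:main} implies all of Theorem~\ref{thm:orig}.
We also recover the characterization from~\cite{BKKPS}.

\begin{corollary}
\label{cor:char}
The following are equivalent for every class of rational matrices.
\begin{itemize}
\item The parameter $c_1$ is bounded on the class.
\item The parameter $g_1$ is bounded on the class.
\item There are $d$ and $e$ such that every matrix in the class is row-equivalent to a matrix
      with dual tree-depth at most $d$ and entry complexity at most $e$.
\end{itemize}
\end{corollary}

A fourth condition, stated in terms of the column matroid, is listed in~\cite{BKKPS}.
It is equivalent to the third one by the results of~\cite{CCKKP}, independently of Theorem~\ref{thm:orig}.

The complete proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:char}
is given in Sections~\ref{sec:struct} and~\ref{sec:graver}, and it invokes no outside result.
The new ingredient is Lemma~\ref{lm:key}.
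Its closest relatives are the analysis in~\cite{KKLM}, where a deep recursion is shown to produce a long circuit, and
the decomposition in~\cite{DKO}, where a whole circuit is removed at a time.
The induction, in which the root moves to a deleted neighbor of the remaining component,
follows the pattern of the path argument of Gy\'arf\'as~\cite{Gya}.
To our knowledge, the conclusion for an arbitrary basis has not been stated before.
The other two ingredients are known, and we include their proofs.
Lemma~\ref{lm:columns} is the usual description of fundamental circuits, which is also used in~\cite{BKKPS}.
Lemma~\ref{lm:graver} and its proof are, up to a constant, those of Knop, Pilipczuk and Wrochna~\cite{KPW},
who streamlined the bound from~\cite{KLO}.

\subsubsection{Applications to integer programming}

A transposed version of the argument applies to primal tree-depth.
In Section~\ref{sec:primal}, which is not needed for Theorem~\ref{thm:main},
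we use it to derive the four tractability results of~\cite{BKKPS} with a single preconditioner.
The primal case was handled in~\cite{BKKPS} by a reduction to finite fields and monadic second order model checking.

\begin{corollary}
\label{cor:ip}
Integer programming with a constraint matrix $A$ is fixed parameter tractable with respect to each of the following:
\begin{itemize}
\item $c_1(A)$,
\item $g_1(A)$,
\item the dual tree-depth and the entry complexity of a matrix row-equivalent to $A$, and
\item the primal tree-depth and the entry complexity of a matrix row-equivalent to $A$.
\end{itemize}
The row-equivalent matrix does not need to be given.
\end{corollary}

The paper~\cite{BKKPS} also contains results on the exact optimum of the tree-depth under row operations,
namely matroid formulas, algorithms and hardness results.
We do not reprove these.

\section{Preliminaries}
\label{sec:prelim}

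\subsection{Graphs}

An \emph{elimination forest} of a graph $G$ is a rooted forest on the vertices of $G$ such that
every edge of $G$ joins a vertex to one of its ancestors.
In particular, every clique of $G$ lies on a path from a root to a leaf.
The \emph{height} of the forest is the largest number of vertices on such a path, and
the \emph{tree-depth} $\td(G)$ is the least height of an elimination forest;
the graph with no vertices has tree-depth zero.
The tree-depth of a graph is the maximum of the tree-depths of its components, and
deleting $s$ vertices decreases it by at most $s$.
The subgraph induced by a vertex set $K$ is denoted by $G[K]$.

\subsection{Matrices}

All matrices are rational.
The \emph{entry complexity} $\ec(A)$ is the maximum of $\lceil\log_2(|p|+1)\rceil+\lceil\log_2(q+1)\rceil$
over the entries $p/q$ of $A$, written in lowest terms with $q>0$.
The \emph{dual graph} of $A$ has the rows of $A$ as vertices, and
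two rows are adjacent if some column is non-zero in both.
The \emph{primal graph} of $A$ is the dual graph of $A^T$.
The tree-depths of these two graphs are $\td_D(A)$ and $\td_P(A)$, respectively.

A non-zero vector of a linear space is \emph{support-minimal}
if no non-zero vector of the space has its support properly contained in the support of this vector.
If $x$ is support-minimal, then every vector of the space supported within the support of $x$ is a multiple of $x$.
A \emph{circuit} of $A$ is a support-minimal vector of $\ker A$ whose entries are coprime integers.
We write $x\sqsubseteq y$ if $x_iy_i\ge 0$ and $|x_i|\le|y_i|$ for all $i$.
The \emph{Graver basis} of $A$ consists of the $\sqsubseteq$-minimal non-zero integer vectors of $\ker A$.
Every circuit $x$ belongs to it,
since an integer kernel vector $y\sqsubseteq x$ is an integer multiple of $x$ and so equals $0$ or $x$.
For $p\in\{1,\infty\}$, the largest $\ell_p$-norms of a circuit and of an element of the Graver basis
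are denoted by $c_p(A)$ and $g_p(A)$; we set both to one if $\ker A$ is trivial.
Thus $c_p(A)\le g_p(A)$, and both numbers depend only on $\ker A$.

Two matrices are \emph{row-equivalent} if they differ by elementary row operations;
such matrices have the same kernel.
A matrix is \emph{in standard form} if, for every non-zero row $i$, the unit vector $e_i$ is one of its columns.
We fix one such column and call it the \emph{basic} column of the row $i$.
A \emph{standard form of $A$} is a matrix in standard form that is row-equivalent to $A$.

Suppose that a column $a$ has a non-zero entry in a row $i$.
The \emph{pivot} in the row $i$ on the column $a$ divides the row $i$ by this entry and
then subtracts multiples of it from the other rows, so that $a$ becomes $e_i$.
A pivot changes no column that is zero in the row $i$, and it changes no row in which $a$ is zero.
In particular, it keeps a matrix in standard form.

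\section{Structural results}
\label{sec:struct}

We first observe that the columns of a matrix in standard form can be read off its circuits.

\begin{lemma}
\label{lm:columns}
Let $A$ be a matrix in standard form whose circuits have at most $k\ge 2$ non-zero entries.
Every column of $A$ has at most $k-1$ non-zero entries, and
every entry of $A$ is a fraction $p/q$ with $|p|,q\le c_\infty(A)$.
\end{lemma}

\begin{proof}
Both claims are clear for basic columns, so consider a non-basic column $a$.
Let $x$ be the vector that equals $1$ at $a$, equals $-a_i$ at the basic column of each non-zero row $i$, and is zero elsewhere.
Then $Ax=0$.
As the basic columns are linearly independent,
a kernel vector supported within the support of $x$ is determined by its coordinate at $a$.
Hence $x$ is support-minimal, and so $x=y/y_a$ for a circuit $y$.
Both claims follow.
\end{proof}

The next lemma is the core of the proof.
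Fix a matrix $A$ with dual graph $G$.
Let $K$ be a set of rows such that $G[K]$ is connected, and let $r$ be a row outside $K$ with a neighbor in $K$.
We call such a pair $(K,r)$ \emph{$w$-thin}
if the following holds in every matrix obtained from $A$ by a possibly empty sequence of pivots in rows of $K$:
each column that is non-zero in the row $r$ has at most $w$ non-zero entries in the rows of $K$.
Note that $G$ always denotes the dual graph of $A$ itself.

\begin{lemma}
\label{lm:key}
If $(K,r)$ is $w$-thin, then $\td(G[K])\le\binom{w+1}{2}$.
\end{lemma}

\begin{proof}
We use induction on $w\ge 0$.
Since $r$ has a neighbor in $K$, some column $a$ of $A$ is non-zero both in $r$ and in a row of $K$.
Let $S$ be the set of the rows of $K$ in which $a$ is non-zero.
Then $1\le|S|\le w$; in particular, the case $w=0$ is vacuous.

Let $K'$ be the vertex set of a component of $G[K\setminus S]$.
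As $G[K]$ is connected, some $r'\in S$ has a neighbor in $K'$.
We claim that $(K',r')$ is $(w-1)$-thin.
Perform any sequence of pivots in rows of $K'$.
The column $a$ is zero on $K'$, so it does not change.
Let $b$ be a column of the resulting matrix that is non-zero in $r'$ and has $t$ non-zero entries in $K'$.
If $b$ is zero in $r$, we make one more pivot, in the row $r'$ on the column $a$:
\[
\begin{array}{c|cc}
   & a & b\\ \hline
r  & \alpha  & 0\\
r' & \alpha' & \beta\\
K' & 0       & v
\end{array}
\qquad\longrightarrow\qquad
\begin{array}{c|cc}
   & a & b\\ \hline
r  & 0 & -\alpha\beta/\alpha'\\
r' & 1 & \beta/\alpha'\\
K' & 0 & v
\end{array}
\]
Here $\alpha$, $\alpha'$ and $\beta$ are non-zero.
So, with or without this pivot, $b$ is now non-zero in $r$, in $r'$ and in $t$ rows of $K'$.
All pivots were made in rows of $K$, and therefore $t+1\le w$.
This proves the claim.

By induction, every component of $G[K\setminus S]$ has tree-depth at most $\binom{w}{2}$.
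Hence $\td(G[K])\le|S|+\binom{w}{2}\le\binom{w+1}{2}$.
\end{proof}

\begin{theorem}
\label{thm:td}
If $A$ is a matrix in standard form whose circuits have at most $k\ge 2$ non-zero entries,
then $\td_D(A)\le 1+\binom{k-1}{2}$.
\end{theorem}

\begin{proof}
Delete a row $r$ from a component of the dual graph $G$, and
let $K$ be the vertex set of a component of what remains of it.
Then $r$ has a neighbor in $K$.
Pivots preserve both the standard form and the circuits,
so by Lemma~\ref{lm:columns} they never produce a column with more than $k-1$ non-zero entries.
Hence $(K,r)$ is $(k-2)$-thin, and Lemma~\ref{lm:key} gives $\td(G[K])\le\binom{k-1}{2}$.
Putting $r$ back increases the tree-depth by at most one.
\end{proof}

\section{Circuit complexity and Graver basis}
\label{sec:graver}

It remains to pass from dual tree-depth to the Graver basis.
We do so by the argument of~\cite{KPW}.

\begin{lemma}
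\label{lm:graver}
Let $\Delta\in\NN$ and let $A$ be an integer matrix with entries in $[-\Delta,\Delta]$.
If $\td_D(A)\le d$, then $g_1(A)\le(2\Delta)^{2^d-1}$.
\end{lemma}

\begin{proof}
We use induction on $d$.
If $d=0$, then $A$ has no rows and its Graver basis consists of the unit vectors and their negatives.
Let $d\ge 1$, let $g$ be an element of the Graver basis, and
fix an elimination forest of the dual graph with height at most $d$.
The support of each non-zero column lies in a single tree of the forest.
So, the restriction of $g$ to the columns of one tree, or to one zero column, is a kernel vector.
By minimality, $g$ equals one of these restrictions.
In the case of a zero column, $\|g\|_1=1$.
Otherwise, we discard the other rows and columns and assume that the forest is a single tree.

Let $u$ be the row at the root, and let $A^-$ be the matrix $A$ without this row.
By induction, $g_1(A^-)\le N$ where $N=(2\Delta)^{2^{d-1}-1}$.
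By repeatedly subtracting a minimal vector, we can write $g=h_1+\cdots+h_t$
where each $h_i$ is in the Graver basis of $A^-$ and $h_i\sqsubseteq g$.
The integers $u\cdot h_i$ have absolute value at most $\Delta N$ and sum to zero.
Order them so that the next term is non-negative when the current partial sum is at most zero, and is negative otherwise;
this is possible because the total is zero.
All partial sums $s_j=u\cdot(h_1+\cdots+h_j)$ then lie in $(-\Delta N,\Delta N]$.

If $s_i=s_j$ for some $0\le i<j<t$,
then $h_{i+1}+\cdots+h_j\sqsubseteq g$ is an integer vector of $\ker A$ different from $0$ and $g$, which is impossible.
Hence $s_0,\ldots,s_{t-1}$ are distinct and $t\le 2\Delta N$.
We conclude that $\|g\|_1\le tN\le 2\Delta N^2=(2\Delta)^{2^d-1}$.
\end{proof}

We can now prove the main theorem and its corollary.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A'$ be a standard form of $A$.
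Its circuits are those of $A$, so they have at most $c$ non-zero entries, each at most $c$ in absolute value.
Theorem~\ref{thm:td} with $k=\max\{c,2\}$ gives $\td_D(A')\le d$.
By Lemma~\ref{lm:columns}, every entry of $A'$ is a fraction $p/q$ with $|p|,q\le c$,
which gives the bound on $\ec(A')$.
It also follows that $c!\,A'$ is an integer matrix with entries at most $c\cdot c!$ in absolute value.
This matrix has the same kernel as $A$ and the same dual graph as $A'$,
so Lemma~\ref{lm:graver} yields $g_1(A)\le(2c\cdot c!)^{2^d-1}$.
Finally, $c\le g_1(A)$ since circuits belong to the Graver basis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
The second statement implies the first as $c_1\le g_1$, and
the first implies the third by Theorem~\ref{thm:main}.
If $\ec(B)\le e$, then $(2^e)!\,B$ is an integer matrix with entries at most $2^e(2^e)!$ in absolute value.
Hence the third statement implies the second by Lemma~\ref{lm:graver}.
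\end{proof}

\section{Primal tree-depth and integer programming}
\label{sec:primal}

We next apply Theorem~\ref{thm:td} to the row space in place of the kernel.

\begin{theorem}
\label{thm:primal}
If $\td_P(B)\le d$, then every standard form of $B$ has primal tree-depth at most $4^d$.
\end{theorem}

\begin{proof}
We first show by induction on $d$ that
every support-minimal vector $x$ of the row space of $B$ has at most $2^d-1$ non-zero entries.
There is no such vector if $d=0$.
For $d\ge 1$, fix an elimination forest of the primal graph with height at most $d$.
Each row is supported in a single tree, and so is $x$ by minimality.
We may therefore assume that the forest is a single tree.
Let $j$ be the column at its root, let $B^-$ be the matrix $B$ without this column, and let $X$ be the support of $x$.

Consider the vectors of the row space of $B$ supported in $X\cup\{j\}$.
Those that vanish at $j$ are multiples of $x$, so these vectors form a space of dimension at most two.
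Deleting the coordinate $j$ maps this space onto the space $W$ of all vectors of the row space of $B^-$
supported in $X\setminus\{j\}$.
Like any space of vectors, $W$ has a basis of support-minimal vectors (take the rows of a standard form), and
these are also support-minimal in the row space of $B^-$.
Their supports cover $X\setminus\{j\}$, so $|X|\le 1+2(2^{d-1}-1)=2^d-1$ by induction.

Now consider a standard form of $B$.
After deleting zero rows and permuting columns, it can be written as $(I\mid D)$.
The matrix $(-D^T\mid I)$ is in standard form, its kernel is the row space of $B$, and
its dual graph is the primal graph of $D$.
Theorem~\ref{thm:td} with $k=2^d$ gives $\td_P(D)\le 1+\binom{2^d-1}{2}$.
In the primal graph of $(I\mid D)$, the columns of $I$ are pairwise non-adjacent, and
the neighbors of each of them form a clique in the primal graph of $D$.
We extend an elimination forest for $D$ by adding each column of $I$ as a child of its deepest neighbor,
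or as a new root if it has no neighbor.
This shows that $\td_P(I\mid D)\le 2+\binom{2^d-1}{2}\le 4^d$.
\end{proof}

The algorithmic consequences rely on the following result, which we have not used so far.

\begin{theorem}[Kouteck\'y, Levin and Onn~\cite{KLO}]
\label{thm:klo}
For integer matrices $A$, the integer program
$\min\{w\cdot x: Ax=b,\ \ell\le x\le u,\ x\in\ZZ^n\}$
is fixed parameter tractable with respect to $\|A\|_\infty$ and $\td_D(A)$, and
also with respect to $\|A\|_\infty$ and $\td_P(A)$.
In addition, $g_\infty(A)$ is bounded by a function of $\|A\|_\infty$ and $\td_P(A)$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:ip}]
Use Gaussian elimination to transform $Ax=b$ to a system $A'x=b'$ with $A'$ in standard form.
In the first three cases, $\td_D(A')$ and $\ec(A')$ are bounded by a function of the parameters,
by Corollary~\ref{cor:char} and Theorem~\ref{thm:main}.
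In the last case, let $B$ be the row-equivalent matrix from the statement.
Theorem~\ref{thm:primal} bounds $\td_P(A')$.
Theorem~\ref{thm:klo} applied to $(2^{\ec(B)})!\,B$ bounds $g_\infty(A)$ and thus $c_\infty(A)$,
so Lemma~\ref{lm:columns} bounds $\ec(A')$.

In each case, multiply the system by the least common denominator of the entries of $A'$.
If the right-hand side is not integral, the program is infeasible.
Otherwise, we solve it using Theorem~\ref{thm:klo}.
\end{proof}

\section{Concluding remarks}

We close with two comments on the bounds.
First, the proof of Theorem~\ref{thm:td} works over any field, with support-minimal kernel vectors in place of circuits, and
its quadratic order cannot be improved.
Indeed, deleting a non-zero row of a standard form amounts to contracting its basic column in the column matroid.
So, the contraction-depth of this matroid exceeds the dual tree-depth of any standard form by at most one.
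On the other hand, the graphic matroids constructed in~\cite[Section~7]{BKKPS}
have circuits with at most $4n$ elements and contraction-depth at least $\binom{n}{2}$.

Second, the bound on $g_1(A)$ in Theorem~\ref{thm:main} is doubly exponential in $c_1(A)^2$.
Tatakis and Thoma~\cite{TT} constructed incidence matrices of graphs for which $g_1$ is exponential in $c_1$, and
Rychlewicz~\cite{Ryc} proved an exponential upper bound for all incidence matrices of graphs.
We do not know whether general matrices can behave substantially worse.

\begin{problem}
Is there a polynomial $p$ such that $g_1(A)\le 2^{p(c_1(A))}$ for every rational matrix $A$?
\end{problem}

\end{document}
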